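# Relativistic and radiative corrections to the ground state hyperfine structure of muonic helium and light muon–electron ions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electron–muon hyperfine constant of light three-particle systems is expanded in $\epsilon\sim\alpha\sim m_e/m_\mu$ at fixed $Z\alpha m_\mu/m_e$. All corrections to its nonrelativistic three-body value are derived through order $\epsilon^{5/2}$, and the enhanced terms of order $\epsilon^3$ are added. The splitting in muonic helium-4 is 4464.983(25) MHz, in agreement with the measured 4464.980(20) MHz. The uncertainty estimates the rest of order $\epsilon^3$ and is four to eight times smaller than in the latest calculation. The splitting in helium-3 is 4166.481(24) MHz. For lithium, beryllium and boron ions the corrections are about half of the published ones.

## I. Introduction

The ground state hyperfine structure (HFS) of muonic helium tests quantum electrodynamics (QED) in a three-particle atom and can determine the magnetic moment of the negative muon. Early measurements on $\mu e\,{}^4\mathrm{He}$ gave 4464.95(6) MHz [1] and 4465.004(29) MHz [2]. The MuSEUM collaboration has obtained [3]

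$$\Delta\nu_{\exp}(\mu e\,{}^4\mathrm{He})=4464.980(20)\ \mathrm{MHz} \tag{1}$$

and aims at 0.1 ppm. For helium-3 the measured value is 4166.3(2) MHz [4].

Theory has followed two routes. Variational calculations [5–9] have settled the nonrelativistic splitting at 4464.554 MHz, which is 0.43 MHz below (1). The missing QED terms were noted by Pachucki [7], and Ref. [9] assigns an uncertainty of 0.6 MHz. With corrections taken from two-particle atoms, Huang and Hughes [5] found 4465.0(3) MHz. Chen and Hsue [6] found 4464.87(5) or 4464.00(5) MHz, depending on the mass used in the recoil term.

The second route is the perturbation theory of Lakdawala and Mohr [10]. Faustov, Korobov, Martynenko and Martynenko [11] included vacuum polarization, vertex and nuclear effects, treated Li, Be and B, and obtained 4464.504 MHz for helium-4. Martynenko, Seredina and Martynenko [12] recently added second-order terms from the Breit Hamiltonian. Their result is 4464.889 MHz, with an uncertainty of 0.1–0.2 MHz.

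The difficulty is that the muon orbit is comparable to the electron Compton wavelength. Inside this orbit the electron is relativistic, and the muonic ion is not a point. Here we keep the exact nonrelativistic value and calculate the *difference* between QED and the nonrelativistic theory, which has a simple expansion.

The muonic ion was treated as a compound nucleus by Borie [13] and, for the Lamb shift, by Karshenboim, Ivanov and Amusia [14]. The closure approximation and the vector polarizability are ideas from the theory of deuterium HFS [15,16]. The new results are the complete corrections of orders $\epsilon^2$ and $\epsilon^{5/2}$. They include the full dependence of the radiative terms on the size of the muon orbit, and the proof that no further recoil term arises at order $\epsilon^2$.

## II. Method for calculating the basic contributions to HFS

Let $m$, $m_\mu$ and $M$ be the electron, muon and nuclear masses, and let $M_\mu=m_\mu M/(m_\mu+M)$. The spin Hamiltonian is written as in [11]:

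$$\Delta H^{hfs}=a\,\mathbf S_\mu\!\cdot\mathbf I-b\,\mathbf S_e\!\cdot\mathbf S_\mu+c\,\mathbf S_e\!\cdot\mathbf I .$$

For helium-4 the splitting is $b$. We define the correction $\delta_b$ by

$$b=b_{NR}(1+\delta_b),\qquad b_{NR}=\frac{2\pi\alpha}{3}\frac{g_eg_\mu}{m\,m_\mu}\langle\delta(\mathbf r_e-\mathbf r_\mu)\rangle , \tag{2}$$

where the average is over the exact three-body Coulomb state and the $g$ factors include the anomalies. Frolov [8] gives $\langle\delta\rangle=0.313760536$ a.u. for $^4$He and $0.313682319$ a.u. for $^3$He. With CODATA 2022 constants,

$$b_{NR}({}^4\mathrm{He})=4464.5541\ \mathrm{MHz},\qquad b_{NR}({}^3\mathrm{He})=4463.4411\ \mathrm{MHz}. \tag{3}$$

The muonic ion has charge $z=Z-1$ and radius $1/W$, where $W=Z\alpha M_\mu$. Its excitation energies $E$ are of order $E_h=(Z\alpha)^2M_\mu$. In helium $W=2.93\,m$ and $E_h=0.043\,m$. We therefore count

$$\alpha\sim m/m_\mu\sim E/m\sim\epsilon,\qquad \Lambda\equiv2W/m\sim1 .$$

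Both theories are expanded by momentum regions in dimensional regularization [17], so that scaleless integrals vanish. An exchanged photon with four-momentum $q=(\omega,\mathbf k)$ lies in one of four regions:

1. In the *atomic* region, $k\sim\alpha m$, the ion acts as a point.
2. In the *hard* region, $k\gtrsim m$, the exchange lasts a time $t\lesssim1/m$, and the motion inside the ion is slow.
3. In the *polarization* region, $\omega\sim E$ and $k\sim\sqrt{2mE}$, the ion is excited through its lowest multipoles.
4. The region $\omega\sim k\sim E$ contributes $\alpha E^3/(mW^2)\sim\epsilon^4$, as follows from (4) below. We drop it.

The spin-dependent forward Compton amplitude of an electron at rest is proportional to $\varepsilon^{\mu\nu\rho\sigma}q_\rho s_\sigma\,q^2/(q^4-4m^2\omega^2)$. We contract it with the amplitude of the ion and two photon propagators. The relative two-photon correction is then

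$$\delta_{2\gamma}\,\boldsymbol\sigma_\mu=24\,\alpha\, m\,m_\mu\int d\omega\int\!\frac{d^3k}{(2\pi)^3}\,\frac{\mathbf C}{q^2(q^4-4m^2\omega^2)}, \tag{4}$$

$$\mathbf C=\big\langle\,\omega\,\mathbf J^\dagger\times\mathcal G\mathbf J+(\mathbf k\times\mathbf J^\dagger)\,\mathcal G\rho-\rho^\dagger\mathcal G\,(\mathbf k\times\mathbf J)\big\rangle .$$

Here $\mathcal G=(H-E_0-\omega-i0)^{-1}$ is the resolvent of the ion, and $\rho(\mathbf k)$, $\mathbf J(\mathbf k)$ are its charge and current in units of $e$. Contact terms without poles in $\omega$ are implied. The leading operators are

$$\rho=Ze^{i\mathbf k\cdot\mathbf r_N}-e^{i\mathbf k\cdot\mathbf r_\mu},\qquad \mathbf J_{\rm spin}=-\frac{i\,\boldsymbol\sigma_\mu\times\mathbf k}{2m_\mu}\,e^{i\mathbf k\cdot\mathbf r_\mu}.$$

In the static limit $\mathcal G\to i\pi\delta(\omega)$, and (4) becomes the closure form of the Zemach correction [15]:

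$$\delta_1=\frac{8\alpha m}{\pi}\int_0^\infty\frac{dk}{k^2}\,[Z\,G(k)-1]=-2Z\alpha m\langle r\rangle=-\frac{3m}{M_\mu}. \tag{5}$$

Here $\mathbf r=\mathbf r_\mu-\mathbf r_N$ and $G=\langle e^{i\mathbf k\cdot\mathbf r}\rangle=(1+k^2/4W^2)^{-2}$. The term $ZG$ has one photon on each particle, and the term $-1$ has both photons on the muon. Equation (5) is the known first-order term of $b_{NR}$ [10,11], which confirms the normalization of (4).

## III. Relativistic and recoil corrections

### A. Order $\epsilon^2$

**Atomic region.** The electron sees a point charge $z$ with the magnetic moment of the bound muon. The Dirac correction [18] and the bound $g$ factor [19] give

$$\delta_D=\tfrac32(z\alpha)^2,\qquad \delta_g=-\frac{(Z\alpha)^2}{3}\Big[1-\frac32\frac{m_\mu}{M}+\frac32(1+Z)\frac{m_\mu^2}{M^2}\Big]. \tag{6}$$

Recoil corrections to these terms from the electron motion are of order $\alpha^2m/m_\mu\sim\epsilon^3$.

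**Hard region.** Each additional photon costs a factor $\alpha$, and each power of $t$ in the evolution of the ion costs $E/m$. We therefore need the two-photon amplitude to first order in $t$ and the three-photon amplitude in the static limit.

Consider the static limit first. The electron propagates at energy $m$ in potentials $V$ and $\mathbf A$, with propagator $-[\boldsymbol\alpha\cdot\mathbf p+(1+\beta)m]/p^2$. Take a chain with one vertex $\boldsymbol\alpha\cdot\mathbf A$ and $n$ vertices $V$ between spinors at rest. It contains $n$ propagators, and it vanishes unless the number $j$ of factors $\boldsymbol\alpha\cdot\mathbf p$ is odd.

If $j=1$, this factor must be adjacent to $\boldsymbol\alpha\cdot\mathbf A$, because $1+\beta$ annihilates lower components. The chain is then exactly that of the Pauli theory, with propagators $-2m/p^2$. The first difference between the theories requires $j=n=3$. Hence *the static two- and three-photon amplitudes are already contained in $b_{NR}$*.

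Next take the two-photon amplitude with one photon on the muon and one on the nucleus. Its time dependence is

$$\sum_n c_n e^{-iE_n|t|},\qquad c_n=\langle0|e^{-i\mathbf k\cdot\mathbf r_\mu}|n\rangle\langle n|e^{i\mathbf k\cdot\mathbf r_N}|0\rangle ,$$

where $E_n$ includes the recoil energy of the ion. The linear term vanishes:

$$\sum_nc_nE_n=\tfrac12\big\langle[e^{-i\mathbf k\cdot\mathbf r_\mu},[H,e^{i\mathbf k\cdot\mathbf r_N}]]\big\rangle=0, \tag{7}$$

because the inner commutator contains only nuclear variables.

The other vertices add nothing at this order. The transverse nuclear current has no correlation with $\mathbf J_{\rm spin}$, by rotational symmetry about $\mathbf k$. The spin–orbit current of the muon is already suppressed by $1/m_\mu$ and is proportional to $\omega$, so it vanishes against $\delta(\omega)$. The spin–orbit charge density contributes only together with the nuclear current, at order $\epsilon^3$. The same order is reached by currents that involve the muon–nucleus potential, and the amplitude with both photons on the nucleus has no muon spin dependence before that order.

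It remains to put both photons on the muon. The binding force enters $\mathbf r_\mu(t)$ only at order $t^2$. Terms linear in the muon momentum average to zero, and quadratic terms have relative order $(Z\alpha)^2$. This part is therefore the forward amplitude of a *free muon at rest*, whose nonrelativistic counterpart is scaleless.

Its value is the muonium recoil correction [20] with the opposite sign, since the two-photon amplitude is even in the muon charge and the Fermi term is odd:

$$\delta_{rec}=\frac{3\alpha}{\pi}\frac{m\,m_\mu}{m_\mu^2-m^2}\ln\frac{m_\mu}{m}. \tag{8}$$

Equations (6) and (8) are thus all the nonradiative terms of order $\epsilon^2$. This also decides between the two alternatives of Ref. [6].

### B. Order $\epsilon^{5/2}$

Half-integer powers come from the polarization region. Its leading term is the two-photon dipole contribution of order $\epsilon^{3/2}$. Extra Coulomb photons cost $\epsilon^{1/2}$ and higher multipoles cost $\epsilon$, and both are contained in $b_{NR}$. So are the static hard corrections to the dipole vertices, since the counting of $j$ above also holds to first order in a small external momentum.

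A relativistic correction costs $E/m\sim\epsilon$. We therefore need it only in the two-photon dipole term, and there we may neglect $m_\mu/M$.

In (4) write

$$\frac{2q^2}{q^4-4m^2\omega^2}=\frac1{q^2+2m\omega}+\frac1{q^2-2m\omega}.$$

Only the second fraction has its nonrelativistic pole on the side of the contour opposite to $\omega=E-i0$. At $\omega=E$ its denominator is $-(k^2+\kappa^2)$, with $\kappa^2=2mE-E^2$. We use

$$\int\frac{d^3k}{(2\pi)^3}\frac{F(k^2)}{k^2+\kappa^2}=-\frac{\kappa}{4\pi}F(-\kappa^2)$$

and note that $q^2=2mE$ at $k^2=-\kappa^2$. This gives

$$\delta_{pol}\,\boldsymbol\sigma_\mu=6i\alpha\,m\,m_\mu\sum_n\frac{\kappa\,\mathbf C_n}{(2mE)^2}. \tag{9}$$

By current conservation, the contribution of the state $n$ is

$$\mathbf C_n=E\,\mathbf J_T^\dagger\times\mathbf J_T-\frac{q^2}{k^2}\mathbf X,\qquad \mathbf X=(\mathbf k\times\mathbf J^\dagger)\rho-\rho^\dagger(\mathbf k\times\mathbf J),$$

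where $\mathbf J_T$ is the transverse current. The dipole transition operators are

$$\rho=i\mathbf k\cdot\mathbf d,\qquad \mathbf J=iE\,\mathbf d+\frac{(\boldsymbol\sigma_\mu\times\mathbf k)(\mathbf k\cdot\mathbf r)}{2m_\mu},\qquad \mathbf d=-\mathbf r-\frac{\mathbf p\times\boldsymbol\sigma_\mu}{4m_\mu^2}.$$

Define $v_n$ by $\mathbf d_{0n}\times\mathbf d_{n0}=-iv_n\boldsymbol\sigma_\mu$. Averaging over the direction of $\mathbf k$ gives

$$\mathbf X=-\frac{2i}{9}\,\kappa^2\Big[\frac{\kappa^2|\mathbf r_{n0}|^2}{m_\mu}+3Ev_n\Big]\boldsymbol\sigma_\mu .$$

In $\mathbf J_T^\dagger\times\mathbf J_T$ the cross term between the two parts of $\mathbf J$ averages to zero. The rest is smaller than the $v_n$ term by a further factor $E/m$. Hence

$$\delta_{pol}=\frac43\alpha m\sum_n|\mathbf r_{n0}|^2\frac{\kappa^3}{2mE}+2\alpha m_\mu\sum_n\kappa\,v_n . \tag{10}$$

In the units $W=E_h=1$ of the ion, define

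$$T_p=\langle\mathbf r\cdot(H-E_0)^p\,\mathbf r\rangle,\qquad D_j=\frac{d}{d\eta}\big\langle\mathbf r\cdot(H+\eta\,r^{-j}-E_0)^{1/2}\,\mathbf r\big\rangle\Big|_{\eta=0},$$

with the ground state held fixed. The first sum in (10) is expanded with $\kappa^3/2mE=\sqrt{2mE}\,(1-3E/4m+\dots)$. Its leading term,

$$\delta_{3/2}=\frac{4\sqrt2}{3Z}\Big(\frac m{M_\mu}\Big)^{3/2}T_{1/2}, \tag{11}$$

is the nonrelativistic result of [10,11]. This is a second check of (4).

The sum over $v_n$ has two sources. The spin term in $\mathbf d$, with $\mathbf p_{n0}=im_\mu E\,\mathbf r_{n0}$, gives $v_n=E|\mathbf r_{n0}|^2/3m_\mu$. The interaction $Z\alpha\,\boldsymbol\sigma_\mu\cdot\mathbf L/(4m_\mu^2r^3)$ acts in the intermediate $P$ states, where $L_ar_j\psi=i\varepsilon_{ajk}r_k\psi$. It gives $\tfrac23\cdot\tfrac14D_3$. Together,

$$\sum_nE^{1/2}v_n=\frac{E_h^{3/2}}{m_\mu W^2}\Big(\frac{T_{3/2}}3+\frac{D_3}6\Big).$$

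Subtracting (11) from (10), and using the sums evaluated in the Appendix, we find

$$\delta_{5/2}^{rel}=\frac{\sqrt2}{3}Z\alpha^2\sqrt{\frac m{M_\mu}}\,(D_3-T_{3/2})=-0.287(5)\,Z\alpha^2\sqrt{\frac m{M_\mu}} . \tag{12}$$

## IV. Vacuum polarization and electron-line corrections

Apart from the anomalous moments in (2), two radiative effects reach order $\epsilon^2$. One is a loop inserted in the static amplitude (5). The other is the Uehling correction to the muon wave function. Radiative corrections on the muon line enter at order $\epsilon^3$ or higher.

### A. Loops in the two-photon exchange

Let $Q=k^2/m^2$ and $w=y(1-y)$. The integrand of (5) is multiplied by $1+(\alpha/\pi)[f(Q)+2\Pi(Q)]$, where

$$\Pi=2\int_0^1dy\,w\ln(1+Qw).$$

The function $f$ is the gauge-invariant sum of the electron self-energy, vertex and spanning-photon diagrams [18]. We use the compact form of Maroń, Pańtak and Pachucki (Eq. (78) of [21]), divided by the tree amplitude:

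$$4f=-4+\Big(\frac Q2-8\Big)\mathcal J+\Big(14+\frac{5Q}2-\frac{Q^2}2\Big)U+\Big[Q-8+\frac{Q}{2(Q-1)}\Big]\ln Q, \tag{13}$$

$$\mathcal J=\int_0^1\!dx\int_0^x\!\frac{dy}{x^2+Qw},\qquad U=\int_0^1\frac{dy}{1+Qw}.$$

Its limits are $f(0)=1/2$ and $f(\infty)=-5/4$. The value $f(0)$ is the electron anomaly, which is already in $b_{NR}$. The correction is therefore governed by $R=f-\frac12+2\Pi$.

Splitting $ZG-1=z-Z(1-G)$, we obtain

$$\delta_{rad}=\frac{8z\alpha^2}{\pi^2}\int_0^\infty\frac{dx}{x^2}R(x^2),\qquad \delta_{str}=\frac\alpha\pi\,\delta_1K(\Lambda), \tag{14}$$

$$K(\Lambda)=\frac4{3\pi}\int_0^\infty dx\,\frac{2+x^2}{(1+x^2)^2}\,R(\Lambda^2x^2).$$

For proton structure the analogous integral has been treated at large $\Lambda$ [22] and numerically [21]. Here $\Lambda\approx6$, and power corrections cancel the asymptotic value almost completely.

We evaluate (14) with the Mellin transform $\int_0^\infty dQ\,Q^{t-1}(\dots)$. Put $s=\pi/\sin\pi t$ and $\mathcal B=\Gamma^2(1-t)/\Gamma(2-2t)$. After analytic continuation in $t$,

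$$U\to s\mathcal B,\qquad \frac{\ln Q}{Q-1}\to s^2,\qquad \mathcal J\to\frac{s(\mathcal B-s)}{2t-1},\qquad \Pi\to\frac{s\mathcal B\,(t-1)}{t(2t-3)} .$$

Multiplication by $Q$ shifts $t$ to $t+1$. Powers of $Q$, with or without $\ln Q$, drop out. For $-1<\mathrm{Re}\,t<0$ the transform $\mathcal M$ of $R$ is

$$4\mathcal M=s^2\Big[\frac12+\frac8{2t-1}-\frac1{2(2t+1)}\Big]+s\mathcal B\Big[-4+\frac{32}{3t}+\frac6{t+1}-\frac8{2t-1}-\frac4{2t+1}+\frac8{3(2t-3)}\Big]. \tag{15}$$

At $t=-1/2$ the poles cancel and $4\mathcal M=\pi^2(\ln2-5/2)$. Thus

$$\delta_{rad}=z\alpha^2\Big(\ln2-\frac52\Big), \tag{16}$$

which is the known point-nucleus result [18] and checks (13) and (15).

The weight in $K$ maps $Q^{-t}$ to $\Lambda^{-2t}(1+2t/3)/\cos\pi t$. So

$$K=\int\frac{dt}{2\pi i}\,\Lambda^{-2t}\,\frac{1+2t/3}{\cos\pi t}\,\mathcal M(t),\qquad-\tfrac12<\mathrm{Re}\,t<0 .$$

Closing the contour to the right gives a series that converges for $\Lambda>2$. With $\lambda=\ln\Lambda^2$,

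$$\begin{aligned}K={}&\frac23\lambda-\frac{119}{36}+\frac\pi\Lambda\Big(\frac{73}{12}-\frac{16}3\ln2\Big)-\frac1{\Lambda^2}\Big(\frac{55}{36}\lambda+\frac{176}{27}\Big)+\frac{151\pi}{48\Lambda^3}\\&-\frac1{\Lambda^4}\Big(\frac{371}{90}\lambda+\frac{19507}{2700}\Big)+\frac{29\pi}{18\Lambda^5}+\dots\end{aligned} \tag{17}$$

The remainder is below $4\cdot10^{-4}$ for helium.

### B. Vacuum polarization in the muonic ion

By (5), the quantity needed is the shift of $\langle r\rangle$. In the units of the ion,

$$(H-E_0)\,\tfrac12(r^2-3)\psi=(r-\tfrac32)\psi .$$

Any perturbation $\delta V$ therefore gives

$$\delta\langle r\rangle=-\langle(r^2-3)\,\delta V\rangle . \tag{18}$$

The Fourier transform of $(r^2-3)\psi^2$ is $-3x^2(3+x^2)/(1+x^2)^4$, with $x=k/2W$. Inserting the Uehling potential, we obtain

$$\delta_{vp}=-\frac\alpha\pi\,\delta_1P(\Lambda),\qquad P=\frac8\pi\int_0^\infty dx\,\frac{x^2(3+x^2)}{(1+x^2)^4}\,\Pi(\Lambda^2x^2). \tag{19}$$

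This weight maps $Q^{-t}$ to $\Lambda^{-2t}(1-4t^2)(1+t/3)/\cos\pi t$. The residues give

$$P=\frac\lambda3-\frac23+\frac8{\Lambda^2}-\frac{16\pi}{\Lambda^3}+\frac{50\lambda-115/3}{\Lambda^4}+\frac{560\lambda/3-2552/9}{\Lambda^6}+\dots, \tag{20}$$

where the next term is 0.001 for helium. The corresponding entries of [11] equal the fraction $z/Z$ of (19). The remaining fraction belongs to third-order perturbation theory in the scheme used there.

At order $\epsilon^{5/2}$ the Uehling potential also changes $T_{1/2}$ in (11). The neighbouring sums are $T_0=\langle r^2\rangle$, $T_1=3/2$ and $T_2=\langle p^2\rangle$. Their shifts follow exactly from

$$\delta T_0=-2\big\langle(r^3/3+r^2-\tfrac{11}2)\,\delta V\big\rangle,\qquad \delta T_1=0,\qquad \delta T_2=-2M_\mu\,\partial\langle\delta V\rangle/\partial M_\mu .$$

They have the form $\delta\ln T_p=2(p-1)(\alpha/\pi)P_p$. Here $P_0$ and $P_2$ differ from $P$ by the replacement of $1+t/3$ with $1+4t/9+t^2/18$ and with $1$, respectively.

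We obtain the value at $p=1/2$ by quadratic interpolation. It gives $\delta\ln T_{1/2}=-(\alpha/\pi)(3P_0+P_2)/4$, and this combination equals $P$ within 1%. Hence

$$\delta_{5/2}^{vp}=-\frac\alpha\pi\,\delta_{3/2}\,P . \tag{21}$$

Linear interpolation changes (21) by 5%. We allow 10%, or 0.1 ppm.

## V. Nuclear structure and other third-order corrections

The order $\epsilon^3$ is not calculated completely. We include the nuclear size effect and three terms enhanced by $\ell=\ln(1/z\alpha)$.

**Nuclear size.** In the units of the ion, the potential $(2\pi/3)r_N^2\delta(\mathbf r)$ changes $\langle r\rangle$ by $2r_N^2$, according to (18). Smearing the nuclear charge in (5) adds $r_N^2\langle1/r\rangle/3$. Therefore

$$\delta_{size}=\frac{14}9(Wr_N)^2\,\delta_1 . \tag{22}$$

We use $r_N=1.970$, $1.678$, $2.444$, $2.519$ and $2.406$ fm for the five nuclei in Table I.

**Radiative logarithms.** These arise at distances much larger than $1/m$, where the ion is a point. We take the hydrogenic result [18,21]:

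$$\delta_{3}=\frac{z^2\alpha^3}\pi\Big[-\frac83\ell^2+\Big(\frac{281}{180}-\frac{16}3\ln2\Big)\ell+16.904\Big]+0.771\,\frac{z\alpha^3}{\pi}. \tag{23}$$

The structure of the ion changes the constant, and this enters our uncertainty.

**Dirac logarithm.** The amplitude (5) acts at distances $r_e\sim1/m$. There the Dirac density carries the factor $(z\alpha mr_e)^{-(z\alpha)^2}$, so

$$\delta_{log}=(z\alpha)^2\ell\,\delta_1 . \tag{24}$$

**Recoil logarithm.** A nucleus of mass $M'$ and anomaly $\kappa_N$ has the correction [21,23]

$$(z\alpha)^2\frac m{M'}\,\frac{2+2\kappa_N+7\kappa_N^2/4}{1+\kappa_N}\,\ell .$$

For the ion, $M'=M+m_\mu$ and $1+\kappa_N=-M'/(zm_\mu)$. The dominant term has two magnetic vertices and equals

$$\delta_{rlog}=-\frac74\,z\alpha^2\frac m{m_\mu}\,\ell . \tag{25}$$

**Uncertainty.** We estimate the omitted terms by adding four quantities in quadrature. The values in parentheses are for helium.

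1. Structure-dependent radiative terms are given the full constant in (23) (2.1 ppm).
2. Relativistic corrections to (5) without a logarithm are given $(Z\alpha)^2|\delta_1|$ (3.2 ppm).
3. The remaining recoil terms, including those with the moderate logarithm $\ln(m/\kappa)\approx1.7$, are given $Z$ times the whole muonium correction of order $\alpha^2m/m_\mu$ (4.1 ppm).
4. Radiative recoil, nuclear spin effects, and vacuum polarization in $\delta_g$ and in the $\epsilon^2$ part of $b_{NR}$ are given 1 ppm together.

**Table I.** Contributions to $\delta_b$ in ppm. The first three rows are dimensionless parameters. The last row is the total $b$ of [11] relative to its own nonrelativistic entries multiplied by $g_e/2$.

| Contribution | Eq. | $^3$He | $^4$He | $^7$Li | $^9$Be | $^{11}$B |
|---|---|---|---|---|---|---|
| $\Lambda$ | | 5.817 | 5.869 | 8.909 | 11.921 | 14.935 |
| $K$ | (17) | 0.011 | 0.016 | 0.296 | 0.533 | 0.738 |
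| $P$ | (20) | 0.620 | 0.624 | 0.851 | 1.023 | 1.161 |
| $\delta_D$ | (6) | 79.88 | 79.88 | 319.51 | 718.89 | 1278.03 |
| $\delta_g$ | (6) | −67.45 | −68.24 | −156.13 | −278.98 | −437.33 |
| $\delta_{rec}$ | (8) | 179.69 | 179.69 | 179.69 | 179.69 | 179.69 |
| $\delta_{rad}$ | (16) | −96.22 | −96.22 | −192.43 | −288.65 | −384.87 |
| $\delta_{str}$ | (14) | −0.39 | −0.56 | −10.13 | −18.19 | −25.11 |
| $\delta_{vp}$ | (19) | 21.67 | 21.63 | 29.14 | 34.90 | 39.54 |
| **Sum of order $\epsilon^2$** | | 117.19 | 116.18 | 169.64 | 347.66 | 649.96 |
| $\delta^{rel}_{5/2}$ | (12) | −2.17 | −2.16 | −3.21 | −4.28 | −5.34 |
| $\delta^{vp}_{5/2}$ | (21) | −1.00 | −1.00 | −0.89 | −0.80 | −0.72 |
| $\delta_{size}$ | (22) | −5.16 | −3.77 | −18.23 | −34.55 | −49.36 |
| $\delta_3$ | (23) | −7.10 | −7.10 | −19.49 | −33.34 | −47.01 |
| $\delta_{log}$ | (24) | −3.94 | −3.91 | −13.28 | −26.91 | −44.14 |
| $\delta_{rlog}$ | (25) | −2.22 | −2.22 | −3.81 | −5.17 | −6.37 |
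| **Total $\delta_b$** | | **95.6(5.7)** | **96.0(5.7)** | **111(13)** | **243(24)** | **497(40)** |
| Ref. [11] | | 83 | 84 | 251 | 540 | 956 |

**The coefficient $c$ in helium-3.** The same analysis applies to $c=c_{NR}(1+\delta_c)$, with three changes.

First, the bracket in (5) becomes $Z-G$. Every term proportional to $\delta_1$ is then multiplied by $-1/Z$.

Second, $\delta_g$ is replaced by $-\sigma$, where $\sigma$ is the shielding of the nuclear moment by the muon [19]:

$$\sigma=\frac{Z\alpha^2}3\Big[1-\Big(2-\frac1g\Big)\frac{m_\mu}M\Big]=32.6\ \text{ppm}.$$

Here $g=-6.37$ is the helion $g$ factor in units of $Ze/2M$.

Third, (8) is replaced by the amplitude $\delta_N$ with both photons on the nucleus. By the argument of Sec. III A, it is the same as in the ordinary ion $^3\mathrm{He}^+$. The measured splitting of that ion, 8665.649866 MHz [24], is 105.8 ppm below its nonrelativistic value of 8666.5665 MHz. Subtracting $\delta_D+\delta_{rad}+\delta_3=107.6$ ppm, taken at $z=2$, gives $\delta_N=-213.4$ ppm. Thus

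$$\delta_c=\delta_D+\delta_{rad}+\delta_3-\sigma-\frac{\delta_{str}+\delta_{vp}+\delta_{size}+\delta_{log}}Z+\delta_N=-275.5(6.0)\ \text{ppm}. \tag{26}$$

The terms of order $\epsilon^{5/2}$ in $c$ are not calculated and are covered by this uncertainty. The density $\langle\delta(\mathbf r_e-\mathbf r_N)\rangle=0.320611551$ a.u. [8] gives $c_{NR}=-1091.7499$ MHz.

## VI. Conclusion

Combining (3) with Table I, we obtain

$$\boxed{\Delta\nu(\mu e\,{}^4\mathrm{He})=4464.983(25)\ \mathrm{MHz}.} \tag{27}$$

This agrees with (1) and with both earlier measurements. For helium-3, diagonalizing the spin Hamiltonian with $|a|=3.319\cdot10^8$ MHz [8] gives

$$\Delta\nu(\mu e\,{}^3\mathrm{He})=\frac34(b-c)-\frac{3(b+c)^2}{16|a|}=4166.481(24)\ \mathrm{MHz}. \tag{28}$$

This is consistent with the measured 4166.3(2) MHz and has an uncertainty eight times smaller.

The comparison with earlier work is as follows.

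1. The gap of 0.43 MHz between the variational value and experiment is accounted for by QED. No muonic helium measurement was used as input.
2. The nonrelativistic entries of [11] for helium-4, multiplied by $g_e/2$, sum to 4464.131 MHz. This is 0.423 MHz below (3) and explains most of the disagreement of [11] with experiment.
3. Ref. [12] keeps those entries and replaces the relativistic correction by second-order Breit terms totalling 0.425 MHz. By Sec. III A, the nonradiative terms of order $\epsilon^2$ other than (8) sum to $\delta_D+\delta_g$, which is 0.052 MHz.
4. For Li, Be and B our corrections to $b$ are lower than those of [11] by about 140, 300 and 460 ppm. The largest single cause is the factor $z$ in (16), which is absent in [11]. Full intervals for these ions also require accurate nonrelativistic densities and the nuclear structure part of $c$, which we have not treated.

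The errors in (27) and (28) are estimates of uncalculated terms, not bounds. The third-order terms that we included shift (27) by $-0.076$ MHz. A complete calculation at order $\epsilon^3$ is the next step toward the accuracy planned at J-PARC.

## Appendix: The dipole sums

The hydrogenic dipole matrix elements [25] give

$$2^{p-8}\,T_p=\sum_{n\ge2}\frac{n^7(n-1)^{2n-5}}{(n+1)^{2n+5}}\Big(1-\frac1{n^2}\Big)^p+\int_0^\infty\frac{k\,dk}{(1+k^2)^{5-p}}\,\frac{e^{-(4/k)\arctan k}}{1-e^{-2\pi/k}} .$$

Hence $T_{1/2}=2.0775$, which is the sum $S_{1/2}/\sqrt2$ of [11]. Likewise $T_{3/2}=0.5338+0.6230=1.1568$, where the two parts are discrete and continuous.

For reduced radial $P$-wave functions, $[H,\partial_r]=2/r^3-1/r^2$. A perturbation $[H,\partial_r]$ changes any function $F(H)$ by $[F(H),\partial_r]$. The radial function of $\mathbf r\psi$ is $u=2r^2e^{-r}$, and it satisfies $\partial_ru=2(H-E_0)u-u$. It follows that

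$$D_3=2T_{3/2}-T_{1/2}+\tfrac12D_2 .$$

The remaining sum is

$$D_2=\sum_{n,n'}\frac{\mathbf r_{0n}\cdot(r^{-2})_{nn'}\,\mathbf r_{n'0}}{\sqrt{E_n}+\sqrt{E_{n'}}}.$$

We evaluate it in the basis $\{1,r,r^2\}\,\hat{\mathbf r}\,e^{-r}$. The excitation energies are the roots of $E^3-12E^2+44E/3-4=0$, namely $0.3981$, $0.9427$ and $10.659$. The numerators for $(n,n')=(1,1),(1,2),(1,3),(2,2),(2,3),(3,3)$ are $0.3231$, $0.1644$, $0.0100$, $0.2913$, $0.0131$ and $0.0107$. They give $D_2=0.624$.

The same basis gives $T_{1/2}=2.079$ and $T_{3/2}=1.151$, both within 0.5% of the values above. Allowing 3% for $D_2$, we find $D_3=0.548(10)$. This uncertainty changes (12) by 0.04 ppm in helium.

## References

1. H. Orth et al., Phys. Rev. Lett. **45**, 1483 (1980).
2. C. J. Gardner et al., Phys. Rev. Lett. **48**, 1168 (1982).
3. P. Strasser et al., Phys. Rev. Lett. **131**, 253003 (2023).
4. M. Gladisch et al., in *Atomic Physics 8* (Plenum, New York, 1983), as quoted in [11].
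5. K.-N. Huang and V. W. Hughes, Phys. Rev. A **20**, 706 (1979); **26**, 2330 (1982).
6. M.-K. Chen and C.-S. Hsue, Phys. Rev. A **40**, 5520 (1989).
7. K. Pachucki, Phys. Rev. A **63**, 032508 (2001).
8. A. M. Frolov, Phys. Lett. A **376**, 2548 (2012); arXiv:1202.1394.
9. D. T. Aznabayev, A. K. Bekbaev and V. I. Korobov, Phys. Part. Nucl. Lett. **15**, 236 (2018).
10. S. D. Lakdawala and P. J. Mohr, Phys. Rev. A **22**, 1572 (1980); **29**, 1047 (1984).
11. R. N. Faustov, V. I. Korobov, A. P. Martynenko and F. A. Martynenko, Phys. Rev. A **105**, 042816 (2022); arXiv:2203.03599.
12. F. A. Martynenko, K. A. Seredina and A. P. Martynenko, arXiv:2609.17454.
13. E. Borie, Z. Phys. A **291**, 107 (1979).
14. S. G. Karshenboim, V. G. Ivanov and M. Amusia, Phys. Rev. A **91**, 032510 (2015).
15. F. Low, Phys. Rev. **77**, 361 (1950); J. L. Friar and G. L. Payne, Phys. Rev. C **72**, 014002 (2005).
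16. K. Pachucki, Phys. Rev. A **76**, 022508 (2007).
17. M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).
18. M. I. Eides, H. Grotch and V. A. Shelyuto, Phys. Rep. **342**, 63 (2001).
19. H. Grotch and R. A. Hegstrom, Phys. Rev. A **4**, 59 (1971).
20. R. Arnowitt, Phys. Rev. **92**, 1002 (1953).
21. A. Maroń, M. Pańtak and K. Pachucki, arXiv:2604.06930.
22. S. G. Karshenboim, Phys. Lett. A **225**, 97 (1997); arXiv:hep-ph/9608484.
23. G. T. Bodwin and D. R. Yennie, Phys. Rev. D **37**, 498 (1988).
24. A. Schneider et al., Nature **606**, 878 (2022).
25. H. A. Bethe and E. E. Salpeter, *Quantum Mechanics of One- and Two-Electron Atoms* (Springer, Berlin, 1957).
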